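\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Finite sets with Borsuk number $d+1$\\ in all strictly convex normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
Petty's conjecture predicts that every $d$-dimensional normed space contains $d+1$ equidistant points, and hence a finite set
which cannot be cut into $d$ parts of smaller diameter. Even for strictly convex norms, the number of parts known to be
necessary was only $e^{c\sqrt{\ln d}}$. We obtain the predicted number of parts for all such norms: {\it in any strictly convex
$d$-dimensional space, every ball of radius $r>\frac12$ contains a finite set of diameter 1 which cannot be cut into $d$ parts of
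smaller diameter.} The bound is exact for $r$ close to $\frac12$. Combined with a theorem of Alon, Buci\'c and Davies, it shows
that the finite Borsuk number of a typical norm lies between $d+1$ and $2d$.
\end{abstract}

\section{Introduction}

We study Borsuk's partition problem for finite sets in normed spaces. Let $X=({\mathbb R}^d,\|\cdot\|)$, $d\ge 2$, and let
$\Omega\subset X$ be a bounded set with at least two points. Put
$$
\diam\Omega=\sup_{x,y\in\Omega}\|x-y\|,
$$
and let $f(\Omega)$ be the least number of sets of diameter less than $\diam\Omega$ whose union is $\Omega$. If $\Omega$ is
finite, then $f(\Omega)$ is the chromatic number of its {\it diameter graph}, in which $x,y\in\Omega$ are adjacent when
$\|x-y\|=\diam\Omega$. The {\it Borsuk number} and the {\it finite Borsuk number} of $X$ are
$$
b(X)=\max_{\Omega~{\rm bounded}} f(\Omega),\qquad b_f(X)=\max_{\Omega~{\rm finite}} f(\Omega).
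$$
The first quantity goes back to K. Borsuk \cite{Bor} in the Euclidean case and to B.~Gr\"unbaum \cite{Gr} in general. The second
one is defined in the survey of K.~Swanepoel \cite[Section 3.1]{Sw}. If $e(X)$ denotes the largest number of pairwise
equidistant points in $X$, then
$$
e(X)\le b_f(X)\le b(X).
$$

By the theorem of Lusternik, Schnirelmann and Borsuk, a sphere needs at least $d+1$ parts. Thus $b(X)\ge d+1$ for every norm.
This argument gives nothing for finite sets. Indeed, suppose that the norm is {\it strictly convex}, i.e., its unit sphere
contains no segments. Then the pairs of points at distance 1 in a ball of diameter 1 form a matching, and two colours suffice
for them. The passage from infinite sets to finite ones is delicate for the Euclidean norm as well. Borsuk's conjecture, first
disproved by J. Kahn and G. Kalai \cite{KK}, fails for a compact set in dimension 9 according to the preprint \cite{OAI}, whereas
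finite counterexamples are known only from dimension 63 on (see \cite{Vor}).

In the Euclidean space, a finite set which needs $d+1$ parts is supplied by the regular simplex. In 1971 C.M. Petty \cite{Pet}
conjectured that such a simplex exists for every norm: {\it the inequality $e(X)\ge d+1$ always holds.} He proved this for
$d=3$. The case $d=4$ is due to V.V. Makeev \cite{Mak}, and the case $d=5$ was settled in 2026 by K. Yang and, independently,
by L. Chalmers (see \cite{Yang}). By approximation and compactness, the conjecture is equivalent to its strictly convex case.
In high dimensions, P. Brass \cite{Br} and B.V. Dekster \cite{Dek} showed that $e(X)$ tends to infinity with $d$, and
K. Swanepoel and R. Villa \cite{SV} obtained the estimate
$$
e(X)\ge e^{c\sqrt{\ln d}},\qquad c>0.
$$
To our knowledge, no better lower bound for $b_f(X)$ has been published, either for all norms or for all strictly convex ones.

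On the other hand, no such bound can be superlinear. A property is said to hold for a {\it typical} norm if the unit balls for
which it fails form a meagre set with respect to the Hausdorff metric. N. Alon, M. Buci\'c and J. Davies \cite[Theorem 1]{ABD}
proved that, for a typical norm, ${\mathbb R}^d$ can be coloured with $2d$ colours so that points at distance 1 get different
colours. In particular, $b_f(X)\le 2d$ for such norms. Many related questions are surveyed in \cite{Sw}.

\section{The problem and the results}

The facts above lead to the chromatic form of Petty's conjecture: {\it does every $d$-dimensional normed space contain a finite
set $\Omega$ with $f(\Omega)\ge d+1$?} We answer this question for all strictly convex spaces, in every dimension and without any
smoothness assumption.

\statement{Theorem 1}{If $X$ is a strictly convex normed space of dimension $d$, then $b_f(X)\ge d+1$.}

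Our sets are quite unlike simplices: they almost fit into a ball of diameter~1. To state this, denote by $B_r$ the closed ball of
radius $r$ about the origin and put
$$
b_f(X,r)=\max\{f(\Omega):~\Omega\subset B_r,~\Omega~{\rm is~finite},~\diam\Omega=1\},\qquad r\ge\frac12 .
$$
We have seen that $b_f\left(X,\frac12\right)=2$ for a strictly convex $X$. It turns out that an arbitrarily small increase of the
radius restores the whole topological bound.

\statement{Theorem 2}{If $X$ is a strictly convex normed space of dimension $d$, then $b_f(X,r)\ge d+1$ for every $r>\frac12$.}

The closest earlier result is the Euclidean case of Theorem 2, which was proved by L. Lov\'asz \cite{Lov2} by means of strongly
self-dual polytopes. Their construction relies on Euclidean polarity, so we shall need a different one.

A typical norm is strictly convex (see \cite{Klee}). Hence Theorem 1 and the result of \cite{ABD} determine the finite Borsuk number of
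a typical space up to a factor of two.

\statement{Corollary}{For a typical norm on ${\mathbb R}^d$, one has $d+1\le b_f(X)\le 2d$.}

In fact, strict convexity is needed only in an arbitrarily narrow band around one equator. Outside this band the unit ball may
have any shape.

\statement{Theorem 3}{Let $X$ be a normed space of dimension $d$. Suppose that, for some non-zero linear functional $\lambda$ and some
$\delta>0$, no non-degenerate segment contained in the unit sphere meets the slab $\{x:~|\lambda(x)|<\delta\}$. Then
$b_f(X,r)\ge d+1$ for every $r>\frac12$.}

Finally, a standard partition shows that the number $d+1$ in Theorem 2 is exact for each individual norm.

\statement{Theorem 4}{If $X$ is a strictly convex normed space of dimension $d$, then there is an $r_0=r_0(X)>\frac12$ such that
$b_f(X,r)=d+1$ for all $r\in\left(\frac12,r_0\right)$.}

We do not prove Petty's conjecture itself, and its chromatic form remains open for norms with arbitrary flat pieces.

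Section 3 contains the proofs of Theorems 1 and 2. Theorems 3 and 4 are derived in Sections 4 and 5. In Section 6 we show that,
for a typical norm, our bound is asymptotically best possible among all triangle-free diameter graphs, whatever the radius.
Section 7 concerns the norms which our theorems do not cover.

\section{Proofs of Theorems 1 and 2}

It is enough to prove Theorem 2, and we may assume that $\frac12<r<1$. Put
$$
S=\left\{p\in X:~\|p\|=\frac12\right\}.
$$
Strict convexity will enter only through the inequality
$$
\|p+q\|<1\qquad{\rm for}~p,q\in S,~p\ne q.
\eqno{(1)}
$$

The proof has four parts. In Subsection 3.1 we push finitely many points slightly out of $S$, one region of the sphere at a time,
in such a way that certain nearly antipodal pairs end up at distance exactly 1. In Subsection 3.2 we add some points from the
inside of the sphere. In Subsection 3.3 we show that the resulting set needs $d+1$ parts. Subsection 3.4 is devoted to a general
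position lemma which makes the pushing possible.

\subsection{Construction}

With a point $v\in X$ we associate two {\it caps}
$$
C(v)=\{p\in S:~\|v+p\|>1\},\qquad D(v)=\{p\in S:~\|v+p\|\ge 1\}.
$$
The set $C(v)$ is open in $S$, and $C(v)\subset D(v)$. Call a finite, possibly empty, set $V\subset X$ {\it admissible} if it has the following
two properties.

\begin{itemize}
\item[(A)] $\|v\|<r$ and $\|v-w\|\le 1$ for all $v,w\in V$.
\item[(B)] If $v,w\in V$ and $D(v)\cap(-D(w))\ne\emptyset$, then $\|v-w\|=1$.
\end{itemize}

Condition (B) is symmetric in $v$ and $w$. For $v=w$ it says that $D(v)$ contains no antipodal pair. We say that $V$ {\it covers} a
point $p\in S$ if $p\in C(v)$ or $-p\in C(v)$ for some $v\in V$. A subset of $S$ is covered if all its points are covered. The set of covered
points is open in $S$ and symmetric about the origin. Our goal is an admissible set which covers the whole of $S$.

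First we check that a partial construction survives small translations.

\statement{Lemma 1}{Let $V$ be admissible and cover a compact set $T\subset S$. Then, for every $z\in X$ of sufficiently small norm,
the translate $V-z$ is admissible and covers $T$.}

\noindent{\bf Proof.} Translation does not change the distances between the points of $V$. So it suffices to have $\|v-z\|<r$ for
all $v\in V$, to have
$$
\max_{p\in S}~\min\{\|v-z+p\|,\|w-z-p\|\}<1
$$
for all $v,w\in V$ with $\|v-w\|<1$ (including $v=w$), and, if $T\ne\emptyset$, to have
$$
\min_{p\in T}~\max_{v\in V}~\max\{\|v-z+p\|,\|v-z-p\|\}>1.
$$
These are finitely many strict inequalities. They hold at $z=0$, and their left-hand sides are 1-Lipschitz in $z$. Lemma 1 is proved.

\medskip

Given a finite set $V$ and a point $p\in S$, put
$$
I(p)=\{w\in V:~\|w-p\|=1\}.
$$
Call $V$ {\it flexible} if, for every $p\in S$, there are points $v\in X$ arbitrarily close to $p$ such that
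$$
\|v+p\|>1\qquad{\rm and}\qquad\|v-w\|=1~~{\rm for~all}~w\in I(p).
\eqno{(2)}
$$
In other words, any point of $S$ can be pushed outwards without losing any of its unit distances to $V$. The next statement is the key
one, and it will be proved in Subsection 3.4.

\statement{Lemma 2}{Let $V$ be a finite subset of an arbitrary $d$-dimensional normed space. Then $V-z$ is flexible for almost every
$z$ in the sense of Lebesgue measure.}

Flexibility allows us to cover one more region of the sphere.

\statement{Lemma 3}{Let $V$ be admissible and flexible. Let $R\subset S$ be a compact set on which some linear functional $\lambda$ is
positive. Then there is an admissible set $V'\supset V$ which covers $R$.}

\noindent{\bf Proof.} Let $M$ be the set of those points of $R$ which $V$ does not cover. It is compact, and we may assume that it is
non-empty. If $p,q\in M$, then $p\ne-q$, so (1) yields
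$$
\|p-q\|<1\qquad{\rm for}~p,q\in M.
\eqno{(3)}
$$
Hence $\diam M<1$. Fix an $\varepsilon>0$ with
$$
\diam M+2\varepsilon<1,\qquad\frac12+\varepsilon<r.
$$

Take a point $p\in M$. For every $w\in V$ we have $-p\notin C(w)$, i.e., $\|w-p\|\le 1$. This inequality is strict for
$w\notin I(p)$. Therefore the set
$$
O_p=\{q\in S:~\lambda(q)>0~~{\rm and}~~\|w-q\|<1~{\rm for~all}~w\in V\setminus I(p)\}
$$
is an open neighbourhood of $p$ in $S$. Again by (1),
$$
\|p+q\|<1\qquad{\rm for}~q\in S\setminus O_p.
\eqno{(4)}
$$
As $S\setminus O_p$ is compact, the left-hand side of (4) is bounded away from 1. Consequently, all points $v$ sufficiently close
to $p$ satisfy
$$
\|v-p\|<\varepsilon,\qquad D(v)\subset O_p,\qquad\|v-w\|<1~~{\rm for~all}~w\in V\setminus I(p).
\eqno{(5)}
$$
By flexibility, there is a point $v=v_p$ which satisfies both (2) and (5). In particular, $p\in C(v_p)$.

Thus the open sets $C(v_p)$, $p\in M$, form a covering of $M$. Choose a finite subcovering, let $N$ be the set of the corresponding
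points $v_p$, and put $V'=V\cup N$. This set covers $R$, and we have to check that it is admissible.

Every point of $N$ has norm less than $\frac12+\varepsilon<r$. The distance between two points of $N$ is at most
$\diam M+2\varepsilon<1$. The distance between $v_p\in N$ and $w\in V$ equals 1 if $w\in I(p)$, by (2), and is less than 1 otherwise,
by (5). This proves (A).

Condition (B) is already known for two points of $V$. For $v,w\in N$ it is vacuous, because $\lambda$ is positive on $D(v)$ and
negative on $-D(w)$. Finally, let $v_p\in N$, $w\in V$ and $q\in D(v_p)\cap(-D(w))$. Then $q\in O_p$ by (5), while $\|w-q\|\ge 1$.
By the definition of $O_p$, this forces $w\in I(p)$, and (2) gives $\|v_p-w\|=1$. Lemma 3 is proved.

\medskip

Now write $p=(p_1,\dots,p_d)$ and consider the compact sets
$$
R_j=\left\{p\in S:~p_j=\max_{1\le i\le d}|p_i|\right\},\qquad j=1,\dots,d.
$$
The $j$-th coordinate is positive on $R_j$, and $S$ is the union of the sets $\pm R_j$. Start with $V_0=\emptyset$. Suppose that an
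admissible set $V_{j-1}$ covering $R_1\cup\ldots\cup R_{j-1}$ has been found. By Lemmas 1 and 2, some small translate of $V_{j-1}$ is
admissible, covers the same union, and is flexible. Applying Lemma 3 to this translate and to $R_j$, we get an admissible set $V_j$
covering $R_1\cup\ldots\cup R_j$. After $d$ steps we arrive at an admissible set $V=V_d$ which covers $S$.

\subsection{Completing $V$ to a set $\Omega\subset B_r$}

Put
$$
Y=\left\{y\in B_{1/2}:~\|y-v\|\le 1~{\rm for~all}~v\in V\right\},
$$
and for $y\in Y$ put
$$
J(y)=\{v\in V:~\|y-v\|=1\}.
$$
Since $V$ is finite, $J(y)$ takes only finitely many values. For each value choose one point $y\in Y$ at which it is attained. Let
$\Omega$ consist of $V$ and of the chosen points.

The set $\Omega$ is finite and lies in $B_r$. All distances in it are at most 1. For two points of $V$ this is (A), for a point of
$V$ and a point of $Y$ it is the definition of $Y$, and for two points of $Y$ it is the triangle inequality.

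\subsection{Lower bound for $f(\Omega)$}

We shall show that in any colouring of $\Omega$ with the colours $1,\dots,d$, two points at distance 1 get the same colour. This will
give both $\diam\Omega=1$ and $f(\Omega)\ge d+1$. The argument is an instance of the topological method in graph colouring, which
originates in \cite{Lov1} (see also \cite{Mat}).

Suppose that some colouring has no such pair. If $v\in V$, then $\|v\|<1$, so the origin is an interior point of the convex body
$\{u:~\|v+u\|\le 1\}$. Let $\rho_v$ be the Minkowski functional of this body. It is continuous, and for every $s>0$
$$
\rho_v(p)\le s\iff\left\|v+\frac ps\right\|\le 1,\qquad\rho_v(p)=s\iff\left\|v+\frac ps\right\|=1.
\eqno{(6)}
$$
In particular, a point $p\in S$ belongs to $C(v)$ if and only if $\rho_v(p)>1$. For $i=1,\dots,d$ and $p\in S$ define
$$
g_i(p)=\max\bigl(\{1\}\cup\{\rho_v(p):~v\in V~{\rm has~colour}~i\}\bigr),\qquad h_i(p)=g_i(p)-g_i(-p).
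$$
These functions are continuous, and every $h_i$ is odd. Moreover,
$$
\min\{g_i(p),g_i(-p)\}=1\qquad{\rm for~all}~i~{\rm and}~p.
\eqno{(7)}
$$
Indeed, otherwise there are points $v,w\in V$ of colour $i$ with $p\in C(v)$ and $-p\in C(w)$. By (B) they are at distance 1, contrary
to our assumption.

Radial projection is an odd homeomorphism between $S$ and the standard $(d-1)$-dimensional sphere. So, by the Borsuk--Ulam theorem,
the continuous odd map
$$
(h_1-h_d,\dots,h_{d-1}-h_d):~S\to{\mathbb R}^{d-1}
$$
vanishes at some point $p$. Thus all the numbers $h_i(p)$ have the same value $\tau$. Replacing $p$ by $-p$ if necessary, we assume
that $\tau\ge 0$. Then (7) gives
$$
g_i(-p)=1,\qquad g_i(p)=1+\tau,\qquad i=1,\dots,d.
\eqno{(8)}
$$
Since $V$ covers $p$, at least one of the numbers in (8) exceeds 1. Hence $\tau>0$.

Consider the point $y=-\frac{p}{1+\tau}\in B_{1/2}$. By (8), $\rho_v(p)\le 1+\tau$ for all $v\in V$, so (6) shows that $y\in Y$.
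Furthermore, $g_i(p)=1+\tau>1$ means that $\rho_v(p)=1+\tau$ for some $v\in V$ of colour $i$, and this $v$ belongs to $J(y)$ by (6).
Thus all $d$ colours occur in $J(y)$. But $\Omega$ contains a point $y'\in Y$ with $J(y')=J(y)$. Whatever its colour is, $y'$ is at
distance 1 from a point of the same colour. This contradiction proves Theorem 2, subject to Lemma 2.

\subsection{Proof of Lemma 2}

We have no smoothness at our disposal, so Sard's theorem is not available. Its place is taken by the following result of G. Ewald,
D.G. Larman and C.A. Rogers \cite{ELR} (see also \cite[Theorem 2.3.1]{Sch}).

\statement{Theorem (Ewald--Larman--Rogers)}{Let $K$ be a convex body in ${\mathbb R}^n$. The set of Euclidean unit vectors which are
parallel to some segment in the boundary of $K$ has $\sigma$-finite $(n-2)$-dimensional Hausdorff measure.}

The connection between boundary segments and exceptional tangencies is known (see \cite[Section 2.3]{Sch} and \cite{PZ}). We apply it to
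convex hulls of small pieces of intersections of spheres. As a result, we need to know nothing about the structure of these
intersections.

For $I\subset V$ consider the closed set
$$
W_I=\{y\in X:~\|y-w\|=1~{\rm for~all}~w\in I\},\qquad W_\emptyset=X.
$$
Let $Q$ be a closed box with rational vertices which meets $W_I$. Put
$$
K(I,Q)=\conv\Bigl(\bigl(B_{1/2}\times\{0\}\bigr)\cup\bigl((W_I\cap Q)\times\{1\}\bigr)\Bigr)\subset{\mathbb R}^{d+1}.
$$
This is a compact convex set with non-empty interior. Denote by $Z(I,Q)$ the set of all $z\in{\mathbb R}^d$ such that the boundary of
$K(I,Q)$ contains a segment parallel to the vector $(z,1)$. By the theorem above, the corresponding unit vectors form a set of measure
zero on the $d$-dimensional Euclidean sphere. The map which sends $z$ to the unit vector in the direction $(z,1)$ is a diffeomorphism of
${\mathbb R}^d$ onto an open hemisphere. Hence $Z(I,Q)$ has Lebesgue measure zero. There are only countably many pairs $(I,Q)$, so it
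remains to show that if $V-z$ is not flexible, then $z$ lies in one of the sets $Z(I,Q)$.

Let the flexibility of $V-z$ fail at a point $p\in S$. Put
$$
x=p+z,\qquad I=\{w\in V:~\|w-x\|=1\}.
$$
Then $x\in W_I$, and $I-z$ is the set of points of $V-z$ at distance 1 from $p$. For any $y\in W_I$, the point $v=y-z$ is at distance 1
from all the points of $I-z$, and $v-p=y-x$. So the failure of flexibility means that, for some $\varepsilon>0$,
$$
\|y-z+p\|\le 1\qquad{\rm whenever}~y\in W_I,~\|y-x\|<\varepsilon.
\eqno{(9)}
$$
Choose a closed box $Q$ with rational vertices such that $x\in Q$ and $\diam Q<\varepsilon$. Take a linear functional $\ell$ with
$\ell(p)=\frac12$ and $\ell(u)\le\|u\|$ for all $u\in X$. Define a non-zero linear functional on ${\mathbb R}^{d+1}$ by
$$
L(u,t)=\ell(u)-t\,\ell(z).
$$
For $u\in B_{1/2}$ we have $L(u,0)\le\frac12$. For $y\in W_I\cap Q$, inequality (9) gives
$$
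L(y,1)=\ell(y-z+p)-\ell(p)\le 1-\frac12=\frac12.
$$
Hence $L\le\frac12$ on $K(I,Q)$. At the same time, the points $(p,0)$ and $(x,1)$ belong to $K(I,Q)$, and $L$ equals $\frac12$ at both
of them. Therefore the segment joining them lies in the boundary of $K(I,Q)$. Its direction is $(x-p,1)=(z,1)$, so $z\in Z(I,Q)$.
Lemma 2 is proved, and with it Theorems 1 and 2.

\section{Proof of Theorem 3}

We keep the notation of Section 3. Lemmas 1 and 2 and the arguments of Subsections 3.2 and 3.3 are valid for any norm. Strict convexity
was used only to obtain (3) and (4) in the proof of Lemma 3. We shall add a preliminary step to the construction and check these two
inequalities at every step.

Let $\lambda$ and $\delta$ be as in the theorem, and put
$$
R_0=\left\{p\in S:~\lambda(p)\ge\frac\delta2\right\}.
$$
Suppose that $p,q\in S$ are distinct and $\|p+q\|=1$. Then the midpoint of $[p,q]$ lies on $S$, and by convexity the whole segment does.
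By the hypothesis, this segment avoids the slab $|\lambda|<\frac\delta2$. Being connected, it lies either in $R_0$ or in $-R_0$. This
has two consequences.

\begin{itemize}
\item[(i)] If $p\in R_0$, $q\in S$ and $\lambda(q)\le 0$, then $\|p+q\|<1$.
\item[(ii)] If $p\in S\setminus(R_0\cup(-R_0))$ and $q\in S\setminus\{p\}$, then $\|p+q\|<1$.
\end{itemize}

The empty set is admissible and flexible. Run the proof of Lemma 3 with $V=\emptyset$, $R=R_0$ and the functional $\lambda$. Here
$M=R_0$ and $O_p=\{q\in S:~\lambda(q)>0\}$, so both (3) and (4) follow from (i). We get an admissible set $V_0$ which covers $R_0$.

Now make the $d$ steps of Subsection 3.1, starting with this $V_0$ and taking $T=R_0\cup R_1\cup\ldots\cup R_{j-1}$ in Lemma 1 at the
$j$-th step. Whenever Lemma 3 is applied, the sets $R_0$ and $-R_0$ are already covered, so $M$ is disjoint from them. Hence (3) and (4)
follow from (ii). We end up with an admissible set covering $S$, and Subsections 3.2 and 3.3 finish the proof.

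\section{Proof of Theorem 4}

In view of Theorem 2, only the upper bound is needed. By (1) and the triangle inequality,
$$
x,y\in B_{1/2},~~\|x-y\|=1\quad\Longrightarrow\quad x\in S,~~y=-x.
\eqno{(10)}
$$
Take a $d$-dimensional simplex with the origin in its interior. The closed cones $K_1,\dots,K_{d+1}$ spanned by its facets cover $X$,
and none of them contains two opposite non-zero vectors. By (10) and compactness,
$$
\theta=\max_{i}~\diam\left(B_{1/2}\cap K_i\right)<1.
$$
Put $r_0=\frac1{2\theta}$. For $r<r_0$, the ball $B_r$ is the union of the $d+1$ sets $B_r\cap K_i$, each of diameter at most
$2r\theta<1$. Theorem 4 is proved.

\section{Going far beyond $d+1$ requires triangles}

Let $X$ be strictly convex. For $r$ close to $\frac12$, the diameter graphs given by Theorem 2 have no short odd cycles. Indeed, fix an
odd $m$ and suppose that a cycle of length $m$ with unit edges lies in $B_r$ for every $r>\frac12$. By compactness, $B_{1/2}$ contains a
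closed walk $x_1,\dots,x_m,x_1$ with unit steps. Then (10) gives $x_1\in S$ and $x_1=-x_1$, which is absurd.

Thus every strictly convex space contains a triangle-free diameter graph of chromatic number $d+1$. One could hope to do much better by
allowing larger radii. For a typical norm this is impossible as long as the graphs remain triangle-free.

\statement{Proposition}{For a typical norm on ${\mathbb R}^d$, the largest chromatic number of a finite triangle-free diameter graph is at
least $d+1$ and at most $(1+\gamma(d))d$. Here $\gamma(d)$ does not depend on the norm and tends to 0 as $d\to\infty$.}

The upper bound is a combination of two known results. The first one is due to N. Alon, M. Buci\'c and L. Sauermann \cite{ABS} (see also
\cite[Subsection 2.1]{ABD}), and we need only a weak form of it: {\it for a typical norm on ${\mathbb R}^d$, a finite family of pairwise
non-parallel unit vectors which has rank $s$ over ${\mathbb Q}$ contains at most $(d+1)s$ vectors.} The second one is due to
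A.V. Kostochka and M. Stiebitz \cite{KS}: {\it there is a function $\eta(k)\to 0$ such that every triangle-free $k$-critical graph on $n$
vertices has at least $(1-\eta(k))kn$ edges.} Here a graph is $k$-critical if its chromatic number is $k$ and all its proper subgraphs are
$(k-1)$-colourable.

\paragraph{Proof of Proposition.} A typical norm is strictly convex, so the lower bound has just been established. Let $G$ be a
triangle-free diameter graph of a finite set of diameter 1, and let $k$ be its chromatic number. We may assume that $k\ge d$.

No two edges of $G$ are parallel. Otherwise they can be written as $\{x,y\}$ and $\{x+t,y+t\}$ with $t\ne 0$. The unit vector $u=x-y$ then
satisfies $\|u+t\|\le 1$ and $\|u-t\|\le 1$, which contradicts strict convexity.

Take a $k$-critical subgraph of $G$, and let $n$ be the number of its vertices. Its edge vectors have rank at most $n-1$ over ${\mathbb Q}$,
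so it has fewer than $(d+1)n$ edges. Comparing this with the bound of Kostochka and Stiebitz, we get $(1-\eta(k))k<d+1$. For large $d$
this yields
$$
k<\frac{d+1}{1-\sup\limits_{j\ge d}\eta(j)}=(1+o(1))d,
$$
and for the remaining $d$ we use the bound $k\le 2d$ from Corollary. Proposition is proved.

\section{Removing strict convexity is still an open problem}

For the norms which are as far from being strictly convex as possible, the question of Section 2 is easy. Suppose that $B_{1/2}$ is a
polytope, and colour its vertices with $d$ colours. Let $A_i$ be the set of all functionals of norm 1 which take the value $\frac12$ at some
vertex of colour $i$. The closed sets $A_1,\dots,A_d$ cover the unit sphere of the dual space. By the Lusternik--Schnirelmann theorem, one
of them contains a pair $\pm\ell$. So there are vertices $v,w$ of the same colour with $\ell(v-w)=1$, whence $\|v-w\|=1$. Thus
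$b_f(X)\ge d+1$ for polytopal norms too.

What remains is the intermediate case, for instance unit spheres made of curved surfaces ruled by segments. Lemma 2 holds for them, but our
proof of Lemma 3 does not. A cap $D(v)$ need not shrink to $p$ as $v\to p$, and it may then meet the sets $-D(w)$ for points
$w\notin I(p)$. Approximation by strictly convex norms does not settle the matter either, since our argument gives no bound on $|\Omega|$.
If the sets in Theorem 1 could be chosen of size bounded in terms of $d$ alone, then a passage to the limit would give $b_f(X)\ge d+1$ for
every norm. Petty's conjecture asserts precisely that the size $d+1$ is enough.

\end{document}
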